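# Poset dimension beyond planarity: surfaces, excluded minors, and two long incomparable chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Howard, Streib, Trotter, Walczak and Wang proved that posets with planar cover graphs that exclude $\mathbf k+\mathbf k$ have bounded dimension. We prove their conjecture that planarity can be replaced by excluding any fixed minor. For cover graphs on any fixed surface, we show that it suffices to exclude a standard example, extending the planar theorem of Blake, Hodor, Micek, Seweryn and Trotter. In the original planar setting, we improve the bound from $O(k^6)$ to $O(k^3)$.

## 1. Introduction

All posets are finite. The poset $\mathbf k+\mathbf k$ consists of two mutually incomparable $k$-element chains. Let $\operatorname{se}(P)$ be the largest $s$ such that $P$ contains the standard example $S_s$, or $1$ if there is none.

### Previous results

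Howard, Streib, Trotter, Walczak and Wang [1] proved that a $(\mathbf k+\mathbf k)$-free poset with a planar cover graph has dimension $O(k^3d)$. Here $d$ bounds the dimension of posets of height at most $4k-4$ with planar cover graphs. Gorsky and Seweryn [5] showed that $d=O(k^3)$, which gives $O(k^6)$.

Section 7 of [1] makes two conjectures about posets whose cover graphs have no $K_t$ minor.

* **Conjecture A.** If $P$ excludes $\mathbf k+\mathbf k$, then $\dim P$ is bounded in terms of $k$ and $t$.
* **Conjecture B.** The dimension of $P$ is bounded in terms of $\operatorname{se}(P)$ and $t$.

By a result of Micek and Wiechert [6], B implies A. Blake, Hodor, Micek, Seweryn and Trotter [2] proved B for planar cover graphs, with $\dim P=O(\operatorname{se}(P)^8)$. Joret, Micek, Pilipczuk and Walczak [4] proved it for bounded treewidth. Conjecture B is recorded as open in July 2026 [3]. To my knowledge, both conjectures were open even for toroidal cover graphs.

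### New results

**Theorem 1.** Suppose that deleting at most $\tau$ vertices from the cover graph of $P$ leaves a graph of Euler genus at most $g$. Then, with $s=\operatorname{se}(P)$,
$$\dim P\le 2^{\tau+O(s^2+g^4)}.$$

**Theorem 2.** If $P$ excludes $\mathbf k+\mathbf k$ and its cover graph has no $K_t$ minor, then
$$\dim P\le 2^{O_t(k^{2t})}.$$

**Theorem 3.** If $P$ excludes $\mathbf k+\mathbf k$ and its cover graph is planar, then $\dim P=O(k^3)$.

Theorem 1 proves Conjecture B for every surface, with boundedly many apex vertices. We do not prove Conjecture B in general.

Theorem 2 proves Conjecture A in full. Exponential growth in $k$ is unavoidable there: for even $h$, there are posets of height $h$ and dimension at least $2^{h/2}$ with $K_5$-minor-free cover graphs [7].

### Cited tools

Write $\operatorname{wcol}_h(G)$ for the weak $h$-colouring number. It is the least $\kappa$ for which $V(G)$ has a linear order with the following property. For every $x$, at most $\kappa$ vertices $w$ are joined to $x$ by a path of length at most $h$ whose least vertex is $w$.

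* **(T1)** A poset $P$ with a planar cover graph has dimension $O(\operatorname{se}(P)^8)$ [2].
* **(T2)** A poset has dimension $O(h^3)$ if its cover graph is $h$-outerplanar, or if it has height $h$ and a planar cover graph [5].
* **(T3)** A poset of height at most $h$ with cover graph $G$ has dimension at most $4^{\operatorname{wcol}_{3h-3}(G)}$ [8].
* **(T4)** For $t\ge4$, a $K_t$-minor-free graph $G$ has $\operatorname{wcol}_h(G)=O_t(h^{t-1})$ [9]. It has at most $\delta_t|V(G)|$ edges, for a constant $\delta_t$ [16].

## 2. Preliminaries

Cover graphs are oriented upwards, and a *cover path* is a directed path in the cover graph. The cover graph of a convex subposet is an induced subgraph of the original cover graph.

A *matrix* is a relation $M\subseteq A\times B$ between finite sets of *rows* and *columns*. A pair $ab$ is a *one* if it belongs to $M$, and a *zero* otherwise. We write a zero as $p=a_pb_p$.

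Form a digraph on the zeros by putting $p\to q$ when $a_pb_q\in M$. This arc is an *$F$-arc* if $a_pb_q\in F$. Cycles of zeros are always directed.

For a set $I$ of zeros, $\dim(I)$ is the least number of acyclic sets covering $I$. We write $\dim M$ when $I$ consists of all zeros. Let $\operatorname{se}(M)$ be the largest size of a set of zeros with arcs in both directions between any two members.

For a poset $P$, let $M$ be the relation $\le$. Then $\dim P$ is the dimension of the set of incomparable pairs, unless $P$ is a chain [12]. Moreover,
$$\operatorname{se}(M)\le\max(2,\operatorname{se}(P)).$$
Indeed, take at least three zeros $a_ib_i$ with $a_i\le b_j$ for $i\ne j$. Any further relation or coincidence among their elements would force some $a_i\le b_i$.

We use three elementary facts.

* **(P1)** Dimension is subadditive under unions.
* **(P2)** Let $\pi:I\to\mathbb Z$. If every arc $p\to q$ in $I$ has $\pi(p)\le\pi(q)$, then every cycle lies in a fibre of $\pi$. Hence $\dim(I)$ is the maximum dimension of a fibre. If only $\pi(p)\le\pi(q)+1$ holds, the same applies to each parity class, at a cost of a factor $2$.
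* **(P3)** If $xy$ is a zero, then the submatrix on $\{a:ay\in M\}\times\{b:xb\in M\}$ has $\operatorname{se}$ at most $\operatorname{se}(M)-1$.

**Lemma 4 (blocks).** Let $X\subset\mathbb R$ be finite, and let $\mathcal J$ be a family of closed intervals with endpoints in $X$. There is a partition of $X$ into blocks $X_1<X_2<\cdots$ such that:

* every member of $\mathcal J$ meets at most two blocks;
* every block is a single point or is contained in a member of $\mathcal J$.

*Proof.* Start with $X_1=\{\min X\}$. Suppose that the last block ends at $z$. If some interval starts at or before $z$ and ends after $z$, extend the next block to the furthest right endpoint of such an interval. Otherwise let the next block be the next point. An interval starting in $X_i$ then ends in $X_i\cup X_{i+1}$. ∎

## 3. Noncrossing matrices and staircases

A *noncrossing ordering* of $M$ consists of linear orders on its rows and columns such that
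$$a<a',\quad b>b',\quad ab,a'b'\in M\quad\Longrightarrow\quad ab'\in M\ \text{ or }\ a'b\in M.$$
Reversing both orders preserves this property.

The next lemma is a matrix version of the argument of Kozik, Micek and Trotter for doubly exposed posets [10].

**Lemma 5.** Let $M$ have a noncrossing ordering. For zeros $p,q$, write $p\prec q$ if $p\to q$, $q\to p$ and $a_p<a_q$. Then $\prec$ is a strict partial order, and $\dim M\le\operatorname{se}(M)^2$.

*Proof.* If $ab\prec a'b'$, then the noncrossing property forces $b>b'$. Suppose that $ab\prec a'b'\prec a''b''$. Applying the property to $ab',a'b''$ gives $ab''\in M$. Applying it to $a'b,a''b'$ gives $a''b\in M$. Thus $\prec$ is transitive.

Colour a zero by the sizes of the longest $\prec$-chains starting at it and ending at it. This uses at most $\operatorname{se}(M)^2$ colours.

Suppose that there is a monochromatic cycle, and take a shortest one. It has no chords. By the noncrossing property, its rows $A_1<\dots<A_m$ and columns $B_1<\dots<B_m$ satisfy $A_iB_j\in M$ exactly when $i=j$. The cycle contains zeros $p=A_1B_i$ and $q=A_jB_1$ with $i,j>1$.

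If $i\le j$, put $z=A_iB_1$, so that $p\prec z$. Whenever $q\prec ab$, we also have $z\prec ab$. Indeed, for $i<j$ the ones $A_iB_i$ and $A_jb$ force $A_ib\in M$. So a longer chain starts at $p$ than at $q$.

If $j<i$, put $z=A_1B_j$, so that $z\prec q$. Whenever $ab\prec p$, the ones $aB_i$ and $A_jB_j$ force $aB_j\in M$, and hence $ab\prec z$. So a longer chain ends at $q$ than at $p$. Both cases are contradictions. ∎

For real functions $r$ on the rows and $l$ on the columns, define the *staircase*
$$F(r,l)=\{ab:r(a)<l(b)\}.$$
If $F(r,l)\subseteq M$, every zero $p$ has a nonempty interval $J(p)=[l(b_p),r(a_p)]$. The *cut at $z$* is the submatrix on $\{a:r(a)\ge z\}\times\{b:l(b)\le z\}$. It is disjoint from the staircase and contains every zero with $z\in J(p)$.

**Lemma 6.** Let $F=F(r,l)$ and $R_1,\dots,R_w$ be subsets of $M$, where $\operatorname{se}(M)\le s$. Suppose that each $R_j$ satisfies
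$$ab,a'b'\in R_j,\quad l(b)<l(b')\le r(a')<r(a)\quad\Longrightarrow\quad ab'\in M\ \text{ or }\ a'b\in M. \tag{N}$$
Then the zeros of $M$ can be coloured with $10^{s+w}$ colours so that no monochromatic cycle of $(F\cup R_1\cup\dots\cup R_w)$-arcs contains an $F$-arc.

*Proof.* We consider only arcs of this union and use induction on $s+w$. If $s=0$, there are no zeros. Otherwise, for each zero $p$ define
$$\pi(p)=\min\{r(x):xb_p\notin M\}\in J(p).$$
Every $F$-arc strictly increases $\pi$. Call $q\to p$ *backward* if $\pi(p)<\pi(q)$.

Apply Lemma 4 to the values of $\pi$ and the intervals $[\pi(p),\pi(q)]$ of backward arcs. As in (P2), at a cost of a factor $2$ we may treat separately the zeros whose $\pi$-values lie in one block. A single-point block has no $F$-arc and needs one colour.

Consider a block contained in $[\pi(p),\pi(q)]$, where $q\to p$ is backward, say with $a_qb_p\in R_j$. Use one colour for the zeros whose intervals contain $\pi(p)$, and one for those whose intervals contain $\pi(q)$. Neither set spans an $F$-arc. All other zeros of the block lie in $A'\times B'$, where
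$$A'=\{a:\pi(p)<r(a)<\pi(q)\},\qquad B'=\{b:\pi(p)<l(b)<\pi(q)\}.$$

Choose $x$ with $xb_p\notin M$ and $r(x)=\pi(p)$. Then $xb\in F$ for all $b\in B'$. Also $ab_q\in M$ for all $a\in A'$, by the definition of $\pi(q)$. Cover $A'\times B'$ by three submatrices.

1. Keep the rows $a$ with $ab_p\in M$. By (P3) for $xb_p$, the parameter $s$ drops.
2. Keep the columns $b$ with $a_qb\in M$. By (P3) for $q$, the parameter $s$ drops.
3. Keep the rows with $ab_p\notin M$ and the columns with $a_qb\notin M$. An entry $ab\in R_j\setminus F$ here would have $l(b_p)<l(b)\le r(a)<r(a_q)$, contradicting (N). So $R_j$ can be dropped.

By induction, the total number of colours is at most $2(2+3\cdot10^{s+w-1})\le10^{s+w}$. ∎

Below, *monotone* means nondecreasing or nonincreasing.

**Lemma 7.** Let $M_0$ have a noncrossing ordering in which $r$ and $l$ are monotone. Let $F=F(r,l)$, and suppose that $M_0\cup F\subseteq M$ and $\operatorname{se}(M)\le s$.

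(a) The zeros of $M$ can be coloured with $10^{s+1}$ colours so that no monochromatic $2$-cycle consists of an $F$-arc and an $M_0$-arc.

(b) If $M=M_0\cup F$, then $\dim M\le10^{s+1}s^2$.

*Proof.* We may assume that $r$ is nondecreasing.

Suppose first that $l$ is nonincreasing. We claim that the ordering is noncrossing for $N=M_0\cup F$. Let $ab,a'b'\in N$ and $ab',a'b\notin N$. If both ones belong to $M_0$, their rows and columns are ordered in the same way. Otherwise, say $a'b'\in F$. Then
$$l(b)\le r(a')<l(b')\le r(a),$$
so $a'<a$ and $b'<b$. This proves the claim.

Lemma 5 now gives (b). For (a), restrict the order $\prec$ of $N$ to the zeros of $M$. Its chains have size at most $s$, so it can be partitioned into $s$ antichains.

Suppose now that $l$ is nondecreasing. Then $M_0$ satisfies (N), and Lemma 6 with $R_1=M_0$ gives (a). For (b), take a strong component of a colour class supplied by that lemma. It contains no $F$-arc, so its intervals $J(p)$ pairwise intersect. It therefore lies in a cut. On that cut $M=M_0$, so Lemma 5 bounds its dimension by $s^2$. Different strong components can reuse colours. ∎

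**Proposition 8.** Let $M=M_0\cup F_1\cup\dots\cup F_w$, where $F_i=F(r_i,l_i)$ and $\operatorname{se}(M)\le s$. Suppose that $M_0$ has a noncrossing ordering, and that for all $i,j$ it has one in which $r_i$ and $l_j$ are monotone. Then
$$\dim M\le2^{O((s+w)^2)}.$$

*Proof.* Write $J_i(p)=[l_i(b_p),r_i(a_p)]$. Call a zero *aligned* if these $w$ intervals have a common point.

**Step 1: reduction to aligned zeros.** Every staircase contained in $M$ satisfies (N), because a staircase containing $ab$ and $a'b'$ contains $ab'$ or $a'b$. Apply Lemma 6 once for each $F_i$, using the other staircases as the relations $R_j$, and take the product colouring. This gives at most $10^{w(s+w)}$ classes, none containing a cycle of $\bigcup_iF_i$-arcs.

List one class as $a_1b_1,\dots,a_mb_m$ so that these arcs go forwards. Fix $i$. For $y\le x$ we have $l_i(b_y)\le r_i(a_x)$. Hence the nondecreasing sequence $z_x=\max_{y\le x}l_i(b_y)$ satisfies $z_x\in J_i(a_xb_x)$.

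Increase $r_i$ by an $\varepsilon>0$ small enough to leave $F_i$ unchanged. Then compose $r_i$ and $l_i$ with an increasing bijection of $\mathbb R$ sending $z_x+\varepsilon x/m$ to $x$ for all $x$. This preserves $F_i$ and the monotonicity hypotheses. After we do this for every $i$, all zeros of the class are aligned.

Let $D(n)$ be the supremum of the dimension of the set of aligned zeros, over all systems as in the proposition with $s+w\le n$. It suffices to show that $D(n)\le2^{O(n^2)}$. The hypotheses pass to submatrices. The case $s=0$ is trivial and the case $w=0$ is Lemma 5, so assume $s,w\ge1$.

**Step 2: one approximate staircase.** Partition the rows according to an index minimizing $r_i(a)$, and the columns according to an index maximizing $l_j(b)$. Restrict to one of the resulting $w^2$ submatrices, with indices $i,j$, and write $r=r_i$ and $l=l_j$. Aligned zeros satisfy $l(b)\le r(a)$.

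Apply Lemma 4 to the values of $r$ and $l$, using the intervals $[r(x),l(y)]$ of all zeros $xy$ with $r(x)<l(y)$. Let $\rho(a)$ and $\lambda(b)$ be the indices of the blocks containing $r(a)$ and $l(b)$. These functions are monotone in a noncrossing ordering of $M_0$. Moreover,
$$\lambda(b)\ge\rho(a)+2\ \Longrightarrow\ ab\in M, \tag{1}$$
$$ab\in M,\ \lambda(b)<\rho(a)\ \Longrightarrow\ ab\in M_0. \tag{2}$$
Statement (1) follows from Lemma 4, and (2) from the choice of $i$ and $j$.

Call an aligned zero *long* if $\lambda(b)<\rho(a)$, and *short* if $\lambda(b)=\rho(a)$.

**Step 3: long zeros.** Put $N=M_0\cup\{ab:\rho(a)\le\lambda(b)\}$. By (2), $N\supseteq M$. Every long zero is a zero of $N$.

We claim that $\operatorname{se}(N)\le8s$. Take a set of zeros witnessing $\operatorname{se}(N)$. Choose a set $S$ of integers by independent fair coin tosses. Retain a zero $ab$ if
$$\rho(a)\in S,\qquad\lambda(b)\notin S,\qquad\lambda(b)-1\notin S.$$
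These three integers are distinct, so each zero is retained with probability $1/8$. By (1), entries of $N\setminus M$ have $\lambda-\rho\in\{0,1\}$. No such entry joins a retained row to a retained column. Thus at most $s$ zeros are retained, which proves the claim.

By Lemma 7(b) applied to $N$, the long zeros have dimension at most $64s^2\,10^{8s+1}$.

**Step 4: short zeros.** Apply Lemma 7(a) to the staircase $F(\rho+1,\lambda)$, which is contained in $M$ by (1). Refine the colouring by the parity of the block.

Within a resulting class, no arc between short zeros goes to an earlier block. Such an arc would be an $M_0$-arc by (2), and its reverse would be a staircase arc. By (P2), it remains to bound the dimension of the short zeros in one block.

If the block is a single point, these zeros lie in a cut of $F_1$, where $F_1$ can be dropped. Otherwise the block is contained in $[r_i(x),l_j(y)]$ for some zero $xy$. Each short zero $ab$ of the block has $r_i(a)\ge r_i(x)$ and $l_j(b)\le l_j(y)$. There are three possibilities.

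* If $xb\notin M$, then $ab$ lies in the cut of $F_i$ at $r_i(x)$.
* If $ay\notin M$, then $ab$ lies in the cut of $F_j$ at $l_j(y)$.
* Otherwise $ab$ lies in the submatrix given by (P3) for $xy$.

In each of these three submatrices, $w$ or $s$ drops. The short zeros of the block therefore have dimension at most $3D(n-1)$. Altogether,
$$D(n)\le n^2\bigl(64n^2\,10^{8n+1}+6\cdot10^{n+1}D(n-1)\bigr).$$
Since $D(0)=0$, this gives $D(n)\le2^{O(n^2)}$. ∎

## 4. Surfaces: proof of Theorem 1

We first obtain noncrossing orderings from drawings in a disc, using plane tree orders as in [10].

**Lemma 9.** Let $D$ be an acyclic digraph drawn without crossings in a closed disc. Let $\alpha,\beta$ be directed paths on the boundary, possibly equal or trivial. Let $A$ be a set of sources outside $\alpha$, each of which reaches $\alpha$. Let $B$ be a set of sinks outside $\beta$, each of which is reachable from $\beta$.

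Let $u(a)$ be the first vertex of $\alpha$ reachable from $a$, and let $v(b)$ be the last vertex of $\beta$ that reaches $b$. Then the reachability matrix on $A\times B$ has a noncrossing ordering in which $u$ and $v$ are monotone.

*Proof.* Define $u(z)$ in the same way for every vertex $z$ that reaches $\alpha$. For each such $z\notin\alpha$, choose an outgoing edge to a vertex with the same value of $u$. Together with $\alpha$, these edges form a tree directed towards the last vertex of $\alpha$. The tree path from $z$ first meets $\alpha$ at $u(z)$. Extend the tree at its root by a new edge leading out of the disc.

The members of $A$ are leaves. Order them around this plane tree. Explicitly, $a<a'$ if, at the vertex where their paths merge, the edges towards the root, towards $a$ and towards $a'$ appear clockwise.

If $u(a)$ precedes $u(a')$, the paths merge at $u(a')$. The path from $a$ arrives along $\alpha$, and the path from $a'$ arrives from the side containing the disc. This side is the same all along $\alpha$, so $u$ is monotone.

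Construct dually a tree directed away from the first vertex of $\beta$. Order $B$ using the counterclockwise convention. Then $v$ is monotone. Join the two new roots by a curve outside the disc.

Suppose that $ab,a'b'$ are ones and $ab',a'b$ are zeros. Let $y$ be the vertex where the tree paths from $a,a'$ merge. Let $H,H'$ be their parts strictly before $y$, and let $H^*$ be their common part. Dually, let the tree paths to $b,b'$ have common part $V^*$, ending at $x$, and remaining parts $V,V'$. Choose directed paths $W$ from $a$ to $b$ and $W'$ from $a'$ to $b'$.

No vertex reachable from $a$ reaches $b'$, and no vertex reachable from $a'$ reaches $b$. Consequently, the four connected subgraphs
$$H\cup W\cup V,\qquad H'\cup W'\cup V',\qquad H^*,\qquad V^*$$
are pairwise disjoint. They give three internally disjoint curves from $x$ to $y$: one through each of the first two subgraphs, and one through $V^*$, the exterior curve and $H^*$.

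Three such curves in the plane have opposite cyclic orders at their two ends. Hence $a<a'$ if and only if $b<b'$, as required. ∎

*Proof of Theorem 1.*

**Removing apex vertices.** Fix $z\in P$. Every incomparable pair $ab$ has $a\not\le z$ or $z\not\le b$. Cycles of the first kind lie in the upset $\{x:x\not\le z\}$. Cycles of the second kind lie in the downset $\{x:z\not\le x\}$. Both sets are convex and omit $z$. At a cost of a factor $2^\tau$, we may therefore assume that $\tau=0$.

We may also assume that the cover graph $G$ is connected, since the dimension of a poset is at most the maximum of $2$ and the dimensions of its components.

**Unfolding.** We use the unfolding method of Streib and Trotter [11]. Let $X_0=\{x_0\}$ for a minimal element $x_0$, and put $X_j=\varnothing$ for $j<0$. For $j\ge1$, let $X_j$ be the upset generated by $X_{j-1}$ if $j$ is odd, and the downset generated by it if $j$ is even. The sets $Q_j=X_j\setminus X_{j-3}$ are convex.

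Let $e(a)$ be the least even $j$ with $a\in X_j$, and let $f(b)$ be the least odd $j$ with $b\in X_j$. If $a\le b$, then $|e(a)-f(b)|=1$.

Among incomparable pairs with $e(a)>f(b)$, an arc $p\to q$ gives
$$f(b_q)\ge e(a_p)-1\ge f(b_p).$$
Among those with $e(a)<f(b)$, it gives $f(b_q)\le e(a_p)+1\le f(b_p)$. Thus, along a cycle in either class, $e$ and $f$ are constant and differ by one. All pairs with these given values lie in one $Q_j$. Hence $\dim P\le2\max_j\dim Q_j$. Fix $Q=Q_j$.

For $i\ge1$, give each $z\in X_i\setminus X_{i-1}$ a parent in $X_i$: a lower cover if $i$ is odd, and an upper cover if $i$ is even. This defines a spanning tree rooted at $x_0$, in which every $X_i$ spans a subtree.

In $G[X_j]$, contract $X_{j-3}$ to a root $o$. If that set is empty, attach a new root $o$ to $x_0$ instead. The resulting graph $G'$ has Euler genus at most $g$, and $G'-o$ is the cover graph of $Q$. It has a spanning tree $T$ in which every root path, with $o$ deleted, is a union of at most three cover paths.

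**Cutting the surface.** If $G'$ is planar, apply (T1). Otherwise take a cellular embedding of Euler genus $g'$, where $1\le g'\le g$.

We use a tree–cotree decomposition [13]. Choose a spanning tree of the dual graph that avoids the edges dual to $T$. By Euler's formula, exactly $g'$ edges belong to neither tree. Let $\Gamma$ consist of these edges and the paths in $T$ from their ends to $o$. The complement of $\Gamma$ is an open disc. Cutting along $\Gamma$ gives a closed disc whose boundary traverses each edge of $\Gamma$ twice.

The graph $\Gamma-o$ is a union of $O(g)$ cover paths. Also, $\Gamma$ has cycle rank $g'$ and at most one leaf, so its vertices of degree other than two have total degree $O(g)$. Break the boundary at every copy of such a vertex, of $o$, or of an end of one of these cover paths. This partitions the boundary vertices other than copies of $o$ into $O(g)$ directed paths, some trivial. Call them *sides*.

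Delete the copies of $o$. For each $z\in Q$, attach a new source and a new sink to one copy of $z$, drawing both inside the disc. They represent row $z$ and column $z$. Call the resulting acyclic digraph $D$. Let $M_0$ be its reachability matrix on these rows and columns, and let $M$ be the order relation of $Q$.

For sides $\alpha,\beta$, define $u_\alpha(a)$ and $v_\beta(b)$ as in Lemma 9, whenever they exist. Let $F_{\alpha\beta}$ consist of the pairs for which both exist and $u_\alpha(a)\le v_\beta(b)$ as elements of $Q$. Then
$$M=M_0\cup\bigcup_{\alpha,\beta}F_{\alpha\beta}. \tag{3}$$
The inclusion from right to left is clear. Conversely, a cover path avoiding $\Gamma$ lifts to $D$. For a cover path meeting $\Gamma$, lift the part up to its first vertex on $\Gamma$ and the part from its last vertex on $\Gamma$. These lifts witness membership in some $F_{\alpha\beta}$.

**Applying Proposition 8.** Classify rows by the set $\mathcal A$ of sides they reach, and columns by the set $\mathcal B$ of sides that reach them. This gives $2^{O(g)}$ submatrices. Fix one.

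If $\mathcal A=\varnothing$, every cycle of its incomparable pairs lies in the upset of elements $x\in Q$ with $x\not\le z$ for all $z\in V(\Gamma-o)$. The cover graph of this upset avoids $\Gamma$, so it is planar. By (T1), these pairs have dimension $O(s^8)$. The case $\mathcal B=\varnothing$ is dual.

Otherwise, only the $O(g^2)$ relations with $\alpha\in\mathcal A$ and $\beta\in\mathcal B$ occur in (3). Each is a staircase. To see this, let $l(b)$ be the index of $v_\beta(b)$ on $\beta$. Let $r(a)+\frac12$ be the least index of a vertex of $\beta$ that is at least $u_\alpha(a)$ in $Q$, or $|V(\beta)|+1$ if there is none. Then $F_{\alpha\beta}=F(r,l)$.

Here $r$ is a nondecreasing function of $u_\alpha$, and $l$ is a nondecreasing function of $v_\beta$. Lemma 9, applied to every pair in $\mathcal A\times\mathcal B$, therefore supplies all the orderings required by Proposition 8. The submatrix has dimension at most $2^{O((s+g^2)^2)}$. Summing over the submatrices proves the theorem. ∎

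## 5. Excluded minors: proof of Theorem 2

### 5.1. A maximum chain

This subsection follows [1] and is also used in Section 6. Let $P$ exclude $\mathbf k+\mathbf k$. The case $k=1$ is trivial, so let $k\ge2$ and put $h=4k-4$. Fix a maximum chain $C=\{c_1<\dots<c_n\}$. It is a path in the cover graph $G$. Define
$$l(x)=\max\{i:c_i\le x\},\qquad r(x)=\min\{i:x\le c_i\},$$
with default values $0$ and $n+1$, respectively. If $r(a)\le l(b)$, then $a\le b$.

For $0\le i\le n$, the set $P_i=\{x:l(x)\le i<r(x)\}$ is convex and disjoint from $C$. Its height is at most $h$. To see this, take a chain in $P_i$.

* At most $k-1$ of its elements have $r>i+k$, since they are incomparable with $c_{i+1},\dots,c_{i+k}$.
* Dually, at most $k-1$ have $l\le i-k$.
* The rest can replace the elements $c_j$ with $i-k+1<j<i+k$ in $C$. There are therefore at most $2k-2$ of them.

Let $d\ge1$ bound the dimensions of all $P_i$. Let $I_i$ be the set of incomparable pairs $ab$ with $l(b)\le i<r(a)$.

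A *chord* is a pair $a\le b$ with $l(b)<r(a)$. For a chord and any $i$ with $l(b)\le i<r(a)$, every cover path from $a$ to $b$ lies in $P_i$. Hence every cycle in $I_i$ lies in $P_i$, and
$$\dim(I_i)\le d. \tag{4}$$

Cover paths of chords avoid $C$ and have length less than $h$. Likewise, for $x\notin C$, cover paths from $c_{l(x)}$ to $x$ and from $x$ to $c_{r(x)}$ have length at most $h$, whenever these chain elements exist. Apart from their end on $C$, they lie in $P_{l(x)}$ and $P_{r(x)-1}$, respectively.

### 5.2. Hubs and a density bound

Now assume that $G$ has no $K_t$ minor, where we may take $t\ge4$. By (T3) and (T4), we can take $d=2^{O_t(k^{t-1})}$.

The next lemma is a standard sampling argument in the style of Clarkson and Shor [15].

**Lemma 10.** Let $(T_v)_{v\in V}$ be connected subgraphs of radius at most $\rho$ in a $K_t$-minor-free graph. Suppose that each vertex lies in at most $\kappa$ of them. Then their intersection graph has at most $\bigl(\kappa+4\delta_t\kappa(2\rho+1)\bigr)|V|$ edges.

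*Proof.* Choose a centre in each subgraph. Discard the at most $\kappa|V|$ edges for which one subgraph contains the centre of the other. Let $E$ be the set of remaining edges.

For $uv\in E$, follow a shortest path in $T_u$ from its centre to $T_v$. Let $Y_{uv}$ be this path without its last vertex. Let $Y_{vu}$ be a shortest path in $T_v$ from that last vertex to the centre of $T_v$. These paths are disjoint and adjacent, and have at most $2\rho+1$ vertices in total.

Sample each index independently with probability $\varepsilon=1/(2\kappa(2\rho+1))$. Keep $uv$ if $u,v$ are sampled and no other sampled subgraph meets $Y_{uv}\cup Y_{vu}$. This has probability at least $\varepsilon^2/2$.

For each $u$, the union of the paths $Y_{uv}$ over kept edges is connected. These unions are disjoint: a common vertex of $Y_{uv}$ and $Y_{u'v'}$ with $u\ne u'$ would force $v=u'$ and $v'=u$. Thus the kept edges form a minor. Taking expectations gives $\varepsilon^2|E|/2\le\delta_t\varepsilon|V|$. ∎

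Order $G-C$ so as to witness $\kappa=\operatorname{wcol}_h(G-C)=O_t(k^{t-1})$. Call its vertices *hubs*. For a hub $w$, let $T_w$ be the union of the paths in $G-C$ of length at most $h$ that start at $w$ and have $w$ as their least vertex. These subgraphs have radius at most $h$, and each vertex lies in at most $\kappa$ of them.

A hub $w$ *meets* an interval $S\subseteq\{1,\dots,n\}$ if some $x\in T_w$ has $l(x)\in S$ or $r(x)\in S$.

There is an integer $\Delta=O_t(k^t)$, with $\Delta\ge2$, having the following property.

> **(D)** Take any disjoint intervals and any set of hubs, and form the bipartite graph recording which hubs meet which intervals. This graph has at most $\Delta$ times as many edges as vertices. So does every simple graph obtained by contracting each hub into a neighbouring interval.

To prove this, contract the subpath of $C$ corresponding to each interval $S$. Represent $S$ by the image of $\{x:l(x)\in S\text{ or }r(x)\in S\}$. This induces a subgraph of radius at most $h$ around the contracted vertex. Each vertex belongs to at most two such subgraphs. Merging subgraphs $T_w$ into one that they intersect gives radius at most $3h$. Now apply Lemma 10 with parameters $3h$ and $\kappa+2$.

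### 5.3. A binary decomposition of the chain

The following construction is inspired by the pillar method of Davies and McCarty for circle graphs [14]. Put
$$\theta=2\Delta,\qquad\mu=2\theta\Delta,\qquad m=3\mu.$$

We build a binary tree of intervals, called *windows*. Its root is $\{1,\dots,n\}$ and its leaves are singletons. Each internal window $S=[x,y]$ has children $[x,\gamma(S)]$ and $[\gamma(S)+1,y]$. Ancestors are always proper. We use the following terms.

* A hub *branches* at $U$ if it meets both children of $U$.
* It is *light* at $U$ if it branches at $U$ and at fewer than $\theta$ ancestors of $U$.
* It is *heavy* at $S$ if it meets $S$ and branches at $\theta$ or more ancestors of $S$.
* An ancestor $U$ of $S$ is *relevant to $S$* if some hub meeting $S$ is light at $U$.

For a fixed $S$, the *zone* of an ancestor $U$ is the child of $U$ disjoint from $S$. These zones are pairwise disjoint.

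**Lemma 11.** The tree can be chosen so that every window has at most $m$ relevant ancestors and at most $m$ heavy hubs.

*Proof.* We grow the tree while maintaining that each unsplit nonsingleton window has at most $2\mu$ relevant ancestors. Let $S$ be such a window. For an interval $S'\subseteq S$, let $\nu(S')$ count the ancestors of $S$ at which some hub meeting $S'$ is light.

From left to right, repeatedly cut off a shortest interval with $\nu\ge\mu$. Suppose that this produces $z$ intervals, and possibly a remainder with $\nu<\mu$.

Apply (D) to these $z$ intervals, the zones of the ancestors relevant to $S$, and the hubs that meet $S$ and are light at some ancestor of $S$. Each such hub is light at no more than $\theta$ ancestors. Choose one of them uniformly at random and contract the hub into its zone. Every interval–ancestor pair counted by $\nu$ becomes an edge with probability at least $1/\theta$. Hence
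$$z\mu/\theta\le\Delta(z+2\mu),$$
which gives $z\le2\mu$.

Separate the last point from each of the $z$ intervals. This partitions $S$ into at most $4\mu+1$ pieces, each a singleton or an interval with $\nu<\mu$. If there is only one piece, split it arbitrarily in two.

Below $S$, attach a balanced binary tree with these pieces as leaves. Its depth is at most $\lceil\log_2(4\mu+1)\rceil\le\mu$. Every new window has at most $3\mu$ relevant ancestors, and every nonsingleton piece has at most $2\mu$. The construction can therefore continue until all leaves are singletons.

Finally, let $W$ be the set of hubs heavy at a window. Each meets the zones of the first $\theta$ ancestors at which it branches, and all these ancestors are relevant. By (D), $\theta|W|\le\Delta(|W|+m)$. Thus $|W|\le m$. ∎

### 5.4. The colouring

Colour the windows from the root downwards with $m+1$ colours, making each differ from its relevant ancestors. If $U\supsetneq U'$ are both relevant to $S$, then $U$ is relevant to $U'$. Thus $S$ and its relevant ancestors have distinct colours.

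The *signature* of $S$ gives each colour one of four statuses. The colour of $S$ has status *self*. The colour of a relevant ancestor has status *left* or *right*, according to which child contains $S$. All other colours are *unused*.

At every window, also assign distinct *slots* in $\{1,\dots,m\}$ to its heavy hubs. A hub that was heavy at the parent keeps its slot. If a hub is heavy at $U$ and meets a descendant $S$, it is heavy at all windows between them, so it has the same slot at $U$ and $S$.

For an incomparable pair $p\notin I_0\cup I_n$, let $S_p$ be the smallest window containing $l(b_p)$ and $r(a_p)$. Then $p\in I_{\gamma(S_p)}$. Label $p$ by:

1. the signature of $S_p$;
2. the set of slots of those hubs $w$ that are heavy at $S_p$ and satisfy $a_p\le w$ in $P$.

There are at most $4^{m+1}2^m$ labels.

**Claim.** If $q\to p$ and the two pairs have the same label, then $\gamma(S_q)\le\gamma(S_p)$.

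Suppose otherwise. Let $U$ be the smallest window containing $S_p\cup S_q$. Then $S_p$ equals $U$ or lies in its left child, while $S_q$ equals $U$ or lies in its right child. They do not both equal $U$. In particular,
$$l(b_p)\le\gamma(S_p)\le\gamma(U)\le\gamma(S_q)<r(a_q).$$
So $a_qb_p$ is a chord. Let $w$ be the least vertex, in the weak colouring order, on a cover path from $a_q$ to $b_p$. Then $a_q,b_p\in T_w$. Consequently $w$ meets $S_p$ and $S_q$ and branches at $U$.

If $w$ is light at $U$, the colour of $U$ has status *self* or *left* for $S_p$, and *self* or *right* for $S_q$. It is not *self* for both, so the signatures differ.

Otherwise $w$ is heavy at $U$, and has the same slot at $S_p$ and $S_q$. We have $a_q\le w$. But $a_p\not\le w$, because $w\le b_p$. Again the labels differ. This proves the claim.

By (P2) and (4), each label class has dimension at most $d$. Since $m=12\Delta^2=O_t(k^{2t})$,
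$$\dim P\le(2+4^{m+1}2^m)\,d\le2^{O_t(k^{2t})}.$$
This proves Theorem 2. ∎

## 6. The planar bound: proof of Theorem 3

Use the notation of Section 5.1, and fix a plane drawing of $G$. By (T2), we can take $d=O(k^3)$. We need two observations.

First, if $p\to q$ and $a_pb_q$ is not a chord, then $l(b_p)<l(b_q)$. Thus a set of incomparable pairs with no chord between its rows and columns is acyclic.

Second, every subgraph $G'$ of $G$ is the cover graph of its own reachability order. Suppose that $G'$ contains the rows and columns of a set $I$, and a cover path for every one between them. If $G'$ is $O(h)$-outerplanar, then (T2) gives $\dim(I)=O(k^3)$.

Set aside $I_0,I_1,I_{n-1},I_n$, and the two acyclic sets of pairs with $a\in C$ or with $b\in C$. For each remaining row $a$, fix a cover path $H(a)$ to $c_{r(a)}$. For each remaining column $b$, fix a cover path $V(b)$ from $c_{l(b)}$.

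As in [1], partition the remaining pairs into four classes according to the sides of $C$ on which these two paths attach. Fix a class $I$, and consider only chords between its rows and columns. For such a chord $ab$, form a walk by following $V(b)$, then a cover path from $a$ to $b$ backwards, and then $H(a)$. It has length at most $3h$ and meets $C$ only at its ends.

**The same side.** Let $G'$ be the union of $C$, the paths $H(a)$ and $V(b)$ for this class, and the chord walks. No edge attaches to an internal vertex of $C$ on the other side. Thus all of $C$ is incident with one face, which we take as the outer face. Every vertex is within distance $2h$ of $C$. So $G'$ is $O(h)$-outerplanar, and $\dim(I)=O(k^3)$.

**Opposite sides.** Apply Lemma 4 to $\{1,\dots,n\}$ and the intervals $[l(b),r(a)]$ of chords. Let $\pi(p)$ be the index of the block containing $l(b_p)$. For an arc $p\to q$, either $r(a_p)\le l(b_q)$ or $a_pb_q$ is a chord. In both cases $\pi(p)\le\pi(q)+1$. By (P2), it suffices to treat one fibre.

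The fibre of a singleton block lies in some $I_i$. Otherwise the block is contained in the interval $[l_0,r_0]$ of a chord, with walk $W_0$. After we set aside $I_{l_0},I_{r_0-1},I_{r_0}$, the pairs of the fibre satisfy
$$l_0<l(b)<r(a)<r_0.$$
Call a chord *inner* if it satisfies these inequalities. The pairs whose row belongs to no inner chord form an acyclic set. So do those whose column belongs to no inner chord. Set both aside, leaving $I'$.

Let $G'$ be the union of the subpath $c_{l_0}\dots c_{r_0}$, the walk $W_0$, and the walks of all inner chords. It contains a cover path for every one between the rows and columns of $I'$.

The subpath of $C$ and a path within $W_0$ form a simple closed curve. The walk of an inner chord starts and ends on opposite sides of this curve, and its interior avoids $C$. It must therefore meet $W_0$. Consequently, all vertices of these walks are within distance $6h$ of $c_{l_0}$.

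Every other vertex of $G'$ is a degree-two vertex on $C$, and shares a face with a vertex of one of the walks. Choosing an outer face incident with $c_{l_0}$ shows that $G'$ is $O(h)$-outerplanar. Hence $\dim(I')=O(k^3)$.

Each step used a bounded number of sets of dimension $O(k^3)$. Therefore $\dim P=O(k^3)$. ∎
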